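\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Imm}{\mathrm{Im}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Collapsing pseudoholomorphic curves]{Pseudoholomorphic curves \\ collapsed by the Calabi-Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symplectic surface of genus $g$ in a four-manifold can be collapsed by almost K\"ahler metrics with non-degenerating volume form, for some tame almost complex structure, if and only if its self-intersection is at most $g-1$. This is the almost complex counterpart of Grauert's criterion. In particular, solutions of Donaldson's Calabi-Yau equation can blow up along curves of positive self-intersection.
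\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth compact connected curve in a complex surface $M$. Grauert's criterion \cite{Gr} says that $\Sigma$ can be contracted to a point precisely when
\begin{equation}\label{grauert}
\Sigma^2<0.
\end{equation}
An equivalent condition is that near $\Sigma$ there is a smooth function, comparable to the square of the distance to $\Sigma$, which is strictly plurisubharmonic away from $\Sigma$.

The same inequality governs the degeneration of Yau's solutions \cite{Ya} of the equation
\begin{equation}\label{cy}
\omega^2=\sigma
\end{equation}
for a K\"ahler form $\omega$ with given volume form $\sigma$. Suppose that $M$ is compact and that the area of $\Sigma$ tends to zero along a sequence of solutions with convergent cohomology classes. Then the Hodge index theorem forces \eqref{grauert}. Such degenerations are well understood, see \cite{To, CT}.

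Donaldson \cite{Do} proposed to study \eqref{cy} on a four-manifold with an arbitrary almost complex structure $J$. The unknown is now a symplectic form {\em compatible} with $J$, that is, a closed positive $(1,1)$ form. He conjectured that solutions obey $C^\infty$ a priori bounds as long as they are cohomologous to a fixed symplectic form $\Omega$ which {\em tames} $J$, meaning that $\Omega^{1,1}>0$. When $b^+(M)>1$, however, the cohomology class has to move along the continuity method \cite{Do, We}. One is then led to ask which curves can lose their area in the process.

In what follows a {\em $J$-curve} is a closed connected embedded surface with $J$-invariant tangent planes, and $d^cu=-du\circ J$. Norms and distances refer to a fixed background metric.

\begin{defn}\label{def}
Let $\Sigma$ be a $J$-curve in an almost complex four-manifold $(M,J)$.
\begin{itemize}
\item[(i)] $\Sigma$ is {\em collapsible} if there are a relatively compact neighborhood $U$ of $\Sigma$, a smooth positive volume form $\sigma$ on $M$, and compatible symplectic forms $\omega_l$ on $U$ such that
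$$\omega_l^2\geq\sigma,\qquad \sup_l\|\omega_l\|_{L^1(U)}<\infty,\qquad \int_\Sigma\omega_l\to 0.$$
\item[(ii)] $\Sigma$ is {\em exceptional} if near $\Sigma$ there is a smooth function $u$, comparable to $\mathrm{dist}(\cdot,\Sigma)^2$, with $(dd^cu)^{1,1}>0$ away from $\Sigma$.
\end{itemize}
\end{defn}

\begin{ques}\label{q}
For which values of the genus and of the self-intersection can a $J$-curve be collapsible, or exceptional?
\end{ques}

Here are some comments on this question.\\

\noindent (1) If $M$ is closed and $\Omega$ tames $J$, then $\|\omega\|_{L^1}\leq C\,[\omega]\cdot[\Omega]$ for all compatible $\omega$. So a curve is collapsible whenever its area tends to zero along solutions of \eqref{cy} with bounded classes.\\

\noindent (2) If in addition $b^+(M)=1$, the area can tend to zero along such global solutions only when \eqref{grauert} holds, because the intersection form is Lorentzian. For $b^+(M)>1$ and non-integrable $J$ no Hodge index theorem is available.\\

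\noindent (3) A $J$-curve of genus $g$ has Fredholm index $2(\Sigma^2+1-g)$. For generic $J$ the only $J$-curves satisfying \eqref{grauert} are therefore spheres of square $-1$. If Grauert's criterion remained valid, the collapse of a $J$-curve in a minimal manifold could always be avoided by choosing $J$ generically.\\

\noindent (4) The a priori estimates of \cite{We, TWY, To2} reduce Donaldson's conjecture to bounds on a scalar quantity, and his related question whether taming implies compatibility is answered in \cite{OA}. These works do not describe the curves along which solutions may degenerate.\\

Our first theorem answers Question \ref{q}. The threshold is given by the Fredholm index, and not by the sign of $\Sigma^2$.

\begin{thm}\label{criterion}
Let $\Sigma$ be a closed connected embedded symplectic surface of genus $g$ in a symplectic four-manifold $(M,\Omega)$. The following are equivalent.
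\begin{itemize}
\item[(a)] $\Sigma^2\leq g-1$.
\item[(b)] $\Sigma$ is a collapsible $J$-curve for some smooth $J$ tamed by $\Omega$.
\item[(c)] $\Sigma$ is an exceptional $J$-curve for some smooth $J$ tamed by $\Omega$.
\end{itemize}
\end{thm}

For $g=0$ condition (a) is \eqref{grauert}. For $g\geq1$ it allows the $g$ new values $\Sigma^2=0,\dots,g-1$. Each of them occurs for the singular set of an exact solution of \eqref{cy} with smooth data.

\begin{thm}\label{singular}
Let $g\geq0$ and $n\leq g-1$. There are a closed four-manifold $M$, a smooth almost complex structure $J$, a smooth positive volume form $\sigma$, a $J$-curve $\Sigma$ of genus $g$ with $\Sigma^2=n$, and a compatible symplectic form $\omega_0$ on $M\setminus\Sigma$ such that $\omega_0^2=\sigma$. Moreover $|\omega_0|$ is comparable to $\mathrm{dist}(\cdot,\Sigma)^{-1}$, and the metric completion of $(M\setminus\Sigma,\omega_0)$ is obtained by adding a single point.
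\end{thm}

In the borderline case $n=g-1>0$ we show that this singularity is a limit of smooth solutions, and that it forms on familiar manifolds.

\begin{thm}\label{blowup}
Let $X$ be a compact complex surface with a holomorphic $2$-form $\alpha$ that vanishes transversally along a connected curve $\Sigma$ of genus $g\geq2$, so that $\Sigma^2=g-1$. Then $X$ carries a smooth almost complex structure $J$ for which $\Sigma$ is a $J$-curve, a smooth positive volume form $\sigma$, and compatible symplectic forms $\omega_\rho$, $0<\rho<\rho_0$, such that as $\rho\to0$:
\begin{itemize}
\item[(i)] $\omega_\rho^2\to\sigma$ in $C^\infty(X)$, and $\omega_\rho^2=\sigma$ on a fixed neighborhood of $\Sigma$;
\item[(ii)] $[\omega_\rho]\to[\Imm\,\alpha]$ in $H^2(X,\mathbb{R})$;
\item[(iii)] $\omega_\rho$ converges in $C^\infty_{\rm loc}(X\setminus\Sigma)$, while $|\omega_\rho|\to\infty$ at every point of $\Sigma$.
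\end{itemize}
Furthermore, the normal Cauchy-Riemann operator of the $J$-curve $\Sigma$ is invertible.
\end{thm}

We add a few remarks on these results and on related work.\\

\noindent (1) Theorem \ref{blowup} applies to a smooth quintic in $\mathbb{CP}^3$, where $g=6$ and $\Sigma^2=5$. Since its normal operator is invertible, the curve $\Sigma$ survives every small perturbation of $J$. This is in contrast with the $(-2)$-spheres responsible for the blow-up of Ricci-flat metrics on $K3$ surfaces.\\

\noindent (2) Our results do not decide Donaldson's conjecture. The limiting class in Theorem \ref{blowup} vanishes on $\Sigma$, so it contains no taming form.\\

\noindent (3) Convex neighborhoods of symplectic surfaces of positive square go back to the examples of McDuff \cite{Mc}, and the contact structures transverse to the fibers of a circle bundle were studied by Giroux \cite{Gi}. In those topological problems the relevant bound on the Euler number is $2g-2$. Here $J$ is fixed and has to be smooth across $\Sigma$, and the bound is halved.\\

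\noindent (4) Our structures are built from a holomorphic section of $K_\Sigma\otimes N^{-2}$, where $N$ is the normal bundle. This is the Higgs field in Hitchin's proof \cite{Hi} of Milnor's inequality for flat plane bundles \cite{Mi}. When $N^2=K_\Sigma$, the resulting antilinear deformation of $\db$ is of the kind used by Lee-Parker \cite{LP} along canonical divisors, where they proved its invertibility.\\

\noindent (5) The solutions come from a version of Calabi's ansatz \cite{Ca}. As $dd^cw$ is not of type $(1,1)$, we correct it by a term of first order in $w$, chosen so that the constraint holds identically and \eqref{cy} becomes a scalar equation. A first order correction plays the same role for Gauduchon metrics in \cite{STW}.\\

The implication from (b) to (a) in Theorem \ref{criterion} is a consequence of an a priori lower bound for the area of any $J$-curve of positive index, which is Theorem \ref{main} below. It holds even if the curve is obstructed and has no deformations. The idea is to push the obstruction into a small disc over which the infinitesimal deformations sweep out an open set. There the volume form can be exploited by a Cauchy-Schwarz argument of the type introduced by Chiose \cite{Ch} and Popovici \cite{Po}.

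Section \ref{sec:bg} sets up the notation and states the area estimate, which is proved in section \ref{sec:est}. The model structures are constructed in section \ref{sec:model}, and the three theorems above are deduced in section \ref{sec:last}.

\section{Background and the General Estimate}\label{sec:bg}

Let $(M,J)$ be a smooth almost complex four-manifold, and let $\Sigma$ be a $J$-curve of genus $g$ with $\Sigma^2=n$. Write $j$ for the complex structure of $\Sigma$. The normal bundle $N=TM|_\Sigma/T\Sigma$ is a complex line bundle of degree $n$. We identify a neighborhood of $\Sigma$ in $M$ with a neighborhood of the zero section in $N$, by a map inducing the identity on normal bundles.

For $t>0$ let $\delta_t(z,\zeta)=(z,t\zeta)$ be the dilation of the fibers, and put $J_t=\delta_t^*J$. In a local trivialization, splitting $J$ into horizontal and vertical blocks,
$$J_t=\begin{pmatrix} J_{11}(z,t\zeta)& tJ_{12}(z,t\zeta)\\ t^{-1}J_{21}(z,t\zeta)& J_{22}(z,t\zeta)\end{pmatrix}.$$
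Since $J_{21}(z,0)=0$, on any compact subset of $N$ this family extends smoothly to $t=0$, with
$$J_0=\begin{pmatrix} j&0\\ \Lambda(z)\zeta& i\end{pmatrix},$$
where $\Lambda(z)\zeta$ depends real-linearly on $\zeta$.

Let $s$ be a section of $N$. For $\xi\in T\Sigma$ we write $\hat\xi=s_*\xi$ for the corresponding vector tangent to the graph of $s$. Define $P=P_t(s)\in\mathrm{End}(T\Sigma)$ and $E=E_t(s)\in\mathrm{Hom}_{\mathbb{R}}(T\Sigma,N)$ by
\begin{equation}\label{PE}
J_t\hat\xi=\widehat{P\xi}+E\xi,\qquad E\xi\ \text{vertical}.
\end{equation}
The graph is $J_t$-invariant exactly where $E=0$. Let $R$ be the vertical block of $J_t$ in the splitting of $TN$ into the tangent space of the graph and the vertical space. Then $J_t^2=-1$ gives $EP+RE=0$. If $s$ ranges over a bounded set in $C^1$, we have
\begin{equation}\label{PR}
P=j+O(t),\qquad R=i+O(t).
\end{equation}
Hence $|Ej+iE|\leq Ct|E|$, and for small $t$ the antilinear part $E^{0,1}$ controls all of $E$:
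\begin{equation}\label{anti}
|E|\leq 2|E^{0,1}|.
\end{equation}

At $t=0$ we find locally $E_0(s)=2i\,\db s+\Lambda s$. Thus $E_0=2iD$, where
$$D:\Gamma(N)\to\Omega^{0,1}(N)$$
is a real-linear Cauchy-Riemann operator, the {\em normal operator} of $\Sigma$. Its kernel consists of the $J_0$-holomorphic sections. We will use two standard facts \cite[Section 2.3 and Appendix C]{MS}. First, $D$ is Fredholm of real index $2(n+1-g)$. Second, a nonzero element of $\ker D$ or of $\ker D^*$ has only finitely many zeros.

Our general estimate is the following.

\begin{thm}\label{main}
Suppose that $n\geq g$. Let $U$ be a relatively compact neighborhood of $\Sigma$ and $\sigma$ a smooth positive volume form on $M$. There is a constant $A$, depending only on $J,\Sigma,U,\sigma$ and the background metric, such that every compatible symplectic form $\omega$ on $U$ with $\omega^2\geq\sigma$ satisfies
\begin{equation}\label{areabd}
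\int_\Sigma\omega\geq A^{-1}\exp\big(-A\|\omega\|_{L^1(U)}\big).
\end{equation}
\end{thm}

The proof uses a family of surfaces which are $J$-invariant except over one disc. Let $\mathcal{A}=\{v\in\mathbb{R}^2\ |\ 1/2\leq|v|\leq1\}$.

\begin{lem}\label{family}
Suppose that $n\geq g$. There are a disc $B\subset\Sigma$, constants $t_0>0$ and $L>1$, and sections $s_{v,t}$ of $N$ for $v\in\mathcal{A}$ and $0<t\leq t_0$, bounded in $C^2$ and depending smoothly on $v$, with the following properties.
\begin{itemize}
\item[(a)] $E_t(s_{v,t})$ vanishes outside $B$, and $|E_t(s_{v,t})|\leq Lt$.
\item[(b)] For every $z\in B$ the map $v\mapsto s_{v,t}(z)\in N_z$ is injective, its Jacobian is at least $L^{-1}$ in absolute value, and $L^{-1}\leq|s_{v,t}(z)|\leq L$.
\end{itemize}
If $D$ is surjective, then $E_t(s_{v,t})$ vanishes identically.
\end{lem}

\begin{proof}
The index of $D$ is at least $2$, so there are $s_1,s_2\in\ker D$ which are linearly independent over $\mathbb{R}$. We claim that $s_1(z)$ and $s_2(z)$ are independent over $\mathbb{R}$ at some point $z$. If not, then $s_2=fs_1$ for a real function $f$ on the connected set $\{s_1\neq0\}$. There $0=D(fs_1)=\db f\otimes s_1$, so $f$ is constant, a contradiction. Choose a disc $B$ such that $s_1$ and $s_2$ are independent at every point of $\ov{B}$.

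No nonzero element of $\ker D^*$ vanishes on $B$. Therefore the image of $D:C^{2,1/2}\to C^{1,1/2}$ has a finite dimensional complement $H$ consisting of smooth forms with compact support in $B$. Let $Z$ be a closed complement of $\ker D$ in $C^{2,1/2}$. For $|v|\leq1$ consider the equation
\begin{equation}\label{kur}
E_t(v_1s_1+v_2s_2+y)^{0,1}=\eta,\qquad (y,\eta)\in Z\oplus H.
\end{equation}
Its left side is a smooth function of $(t,v,y)$ with values in $C^{1,1/2}$. At $t=0$ the equation reads $2iDy-\eta=0$, and $(y,\eta)\mapsto 2iDy-\eta$ is an isomorphism. The implicit function theorem gives, for $|v|\leq1$ and small $t$, a solution $(y,\eta)$ which depends smoothly on $(t,v)$ and vanishes at $t=0$. In particular $y$, $\partial_vy$ and $\eta$ are $O(t)$.

Put $s_{v,t}=v_1s_1+v_2s_2+y$. Then (a) follows from \eqref{anti} and \eqref{kur}. For $z\in\ov B$ the map in (b) is $C^1$ close, on the whole unit disc, to the linear isomorphism $v\mapsto v_1s_1(z)+v_2s_2(z)$. This gives (b). If $D$ is surjective then $H=0$, and the last assertion follows.
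\end{proof}

\section{Proof of the area estimate}\label{sec:est}

We now prove Theorem \ref{main}. The letters $c$ and $C$ denote positive constants which are independent of $\omega$, $v$ and $t$. Fix an area form $\gamma$ on $\Sigma$ and use it, together with $j$, to measure vectors in $T\Sigma$. We decrease $t_0$ whenever needed. In particular we assume that the graphs of the sections $ts_{v,t}$ and the tube $\{|\zeta|\leq Lt_0\}$ lie in $U$.

Fix $v$ and $t$ and write $s=s_{v,t}$. The form $\tilde\omega=\delta_t^*\omega$ is compatible with $J_t$, and we denote its norm on vectors by $\|V\|^2=\tilde\omega(V,J_tV)$. Since $\omega$ is closed,
\begin{equation}\label{homol}
\int_\Sigma\omega=\int_\Sigma s^*\tilde\omega.
\end{equation}
For a unit vector $\xi\in T_z\Sigma$, equation \eqref{PE} gives
$$s^*\tilde\omega(\xi,P\xi)=\|\hat\xi\|^2-\tilde\omega(\hat\xi,E\xi)\geq\frac12\|\hat\xi\|^2-\frac12\|E\xi\|^2.$$
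By \eqref{PR} we have $1/2\leq\gamma(\xi,P\xi)\leq2$, so at the point $z$
\begin{equation}\label{point}
s^*\tilde\omega\geq\Big(\frac14\|\hat\xi\|^2-\|E\xi\|^2\Big)\gamma.
\end{equation}
In particular $s^*\tilde\omega\geq0$ outside $B$. On $B$ we estimate the two terms in \eqref{point} by means of
$$\mu(z,v)=|\omega|\big(z,ts_{v,t}(z)\big)>0.$$

\subsection*{$\bullet$ The term $\|E\xi\|^2$}
The differential of $\delta_t$ multiplies vertical vectors by $t$. So every vertical vector $V$ at $s(z)$ satisfies
\begin{equation}\label{vert}
\|V\|^2\leq Ct^2\mu\,|V|^2.
\end{equation}
With Lemma \ref{family}(a), this yields
\begin{equation}\label{err}
\|E\xi\|^2\leq Ct^4\mu.
\end{equation}

\subsection*{$\bullet$ The term $\|\hat\xi\|^2$}
Let $V$ be a unit vertical vector. The volume forms $t^{-2}\delta_t^*\sigma$ converge to a positive volume form on $N$ as $t\to0$. The vectors $\hat\xi,J_0\hat\xi,V,J_0V$ form a positive basis, and they range over a compact set of such bases because $s$ is bounded in $C^1$. Hence for small $t$,
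$$ct^2\leq\delta_t^*\sigma(\hat\xi,J_t\hat\xi,V,J_tV)\leq\tilde\omega^2(\hat\xi,J_t\hat\xi,V,J_tV)\leq2\|\hat\xi\|^2\|V\|^2.$$
The last step bounds the determinant of a positive Hermitian $2\times2$ matrix by the product of its diagonal entries. Using \eqref{vert} we get
\begin{equation}\label{good}
\|\hat\xi\|^2\geq c/\mu.
\end{equation}

\subsection*{$\bullet$ Averaging and the choice of $t$}
Combining \eqref{homol}, \eqref{point}, \eqref{err} and \eqref{good}, and averaging over $v\in\mathcal{A}$, we obtain
\begin{equation}\label{avg}
\int_\Sigma\omega\geq c\int_{B\times\mathcal{A}}\frac1\mu-Ct^4\int_{B\times\mathcal{A}}\mu.
\end{equation}
Let $\mathcal{M}(t)$ be the integral of $|\omega|$ over the shell $\{t/L\leq|\zeta|\leq Lt\}$. By Lemma \ref{family}(b) and a change of variables in each fiber,
$$\int_{B\times\mathcal{A}}\mu\leq Ct^{-2}\mathcal{M}(t).$$
The Cauchy-Schwarz inequality then gives $\int_{B\times\mathcal{A}}\mu^{-1}\geq ct^2/\mathcal{M}(t)$. So there are uniform positive constants $c_1$ and $C_1$ such that
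\begin{equation}\label{key}
\int_\Sigma\omega\geq t^2\Big(\frac{c_1}{\mathcal{M}(t)}-C_1\mathcal{M}(t)\Big),\qquad 0<t\leq t_0.
\end{equation}

We may assume that $\|\omega\|_{L^1(U)}$ is finite. Put $\ve=(c_1/2C_1)^{1/2}$ and $t_l=t_0L^{-2l}$ for integers $l\geq0$. The shells corresponding to the $t_l$ have disjoint interiors, so $\mathcal{M}(t_l)\leq\ve$ for some $l\leq\|\omega\|_{L^1(U)}/\ve$. For this $l$, \eqref{key} gives
$$\int_\Sigma\omega\geq\frac{c_1}{2\ve}\,t_0^2L^{-4l},$$
which is \eqref{areabd}. This completes the proof of Theorem \ref{main}.

\section{The model structures}\label{sec:model}

Let $\Sigma$ be any compact Riemann surface of genus $g$, and let $n\leq g-1$. Our data are a Hermitian holomorphic line bundle $N\to\Sigma$ of degree $n$ and a section $\phi\in H^0(\Sigma,K_\Sigma\otimes N^{-2})$. In a local unitary frame the Chern connection of $N$ is $d+ia$ for a real $1$-form $a$, and $\phi$ is a $(1,0)$ form satisfying
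\begin{equation}\label{hol}
d\phi=2ia\wedge\phi.
\end{equation}
The real $2$-forms
$$F=-da,\qquad m=\frac i2\,\phi\wedge\ov\phi\geq0$$
are globally defined on $\Sigma$, and $\int_\Sigma F=2\pi n$.

\begin{lem}\label{data}
The data can be chosen so that everywhere on $\Sigma$
\begin{equation}\label{pos}
8m-9F>0.
\end{equation}
\end{lem}

\begin{proof}
Every real $2$-form with integral $2\pi n$ equals $F$ for some Hermitian metric on a given $N$. If $n<0$, take $\phi=0$ and $F<0$. If $0\leq n\leq g-1$, choose an effective divisor $Q$ of degree $2g-2-2n$ and let $N$ be a square root of $K_\Sigma(-Q)$. Let $\phi$ be a section with divisor $Q$, and choose the metric so that $F<0$ near the support of $Q$. Then \eqref{pos} holds after $\phi$ is multiplied by a large constant.
\end{proof}

From now on we assume \eqref{pos}. Let $\zeta=re^{i\vartheta}$ be the fiber coordinate in a unitary frame. We define $J$ on the total space of $N$ by declaring that its $(1,0)$ forms are spanned by those of $\Sigma$ and by
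\begin{equation}\label{tau}
\tau=d\zeta+i\zeta a-\ov\zeta\,\ov\phi.
\end{equation}
Under a change of frame $\tau$ transforms in the same way as $\zeta$, so $J$ is well defined and smooth on all of $N$. The zero section and the fibers are $J$-invariant, and the dilations $\delta_t$ preserve $J$. The normal operator of the zero section is $Ds=\db s-\ov\phi\,\ov s$.

On $N\setminus\Sigma$ there are global $1$-forms
$$\theta=d\vartheta+a,\qquad \psi=\psi_1+i\psi_2=e^{2i\vartheta}\phi,\qquad e=e_1+ie_2=\tau/\zeta.$$
Both $\psi$ and $e$ have type $(1,0)$, and $\psi_1\wedge\psi_2=m$. From \eqref{hol} and \eqref{tau} we read off
\begin{equation}\label{struct}
d\theta=-F,\qquad d\psi_2=2\theta\wedge\psi_1,\qquad \frac{dr}r=e_1+\psi_1,\qquad\theta=e_2-\psi_2.
\end{equation}
In particular $d^c\log r=e_2+\psi_2=\theta+2\psi_2$. The forms $r^2\theta=\Imm(\ov\zeta d\zeta)+|\zeta|^2a$ and $r^2\psi=\zeta^2\phi$ extend smoothly across $\Sigma$.

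A prime will denote the operator $r\,d/dr$. Let $h$ and $k$ be functions of $r$. By \eqref{struct},
\[\begin{split}
\frac{dr}{r}\wedge\theta&=e_1\wedge e_2-e_1\wedge\psi_2-e_2\wedge\psi_1-m,\\
\frac{dr}r\wedge\psi_2&=e_1\wedge\psi_2+m,\qquad\theta\wedge\psi_1=e_2\wedge\psi_1+m,
\end{split}\]
and therefore
\begin{equation}\label{master}
\begin{split}
d(h\theta+k\psi_2)={}&h'\,e_1\wedge e_2+(k'+2k-h')\,m-hF\\
&+\Big(k-\frac{k'}2\Big)\Imm(e\wedge\ov\psi)+\Big(k+\frac{k'}2-h'\Big)\Imm(e\wedge\psi).
\end{split}
\end{equation}
The last term has type $(2,0)+(0,2)$, and all the others have type $(1,1)$.

Given a function $w(r)$, we set
\begin{equation}\label{hk}
k=\frac{w'}2,\qquad h=\frac{w+k}2,
\end{equation}
so that $h'=k+k'/2$. Then
\begin{equation}\label{ansatz}
\omega[w]:=d(h\theta+k\psi_2)=\frac14\,dd^cw+\frac12\,d(w\theta)
\end{equation}
is a closed $(1,1)$ form. If $w$ is a smooth function of $r^2$, then $\omega[w]$ is smooth on all of $N$, and its restriction to $\Sigma$ is $-\frac12w(0)F$.

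Let $\beta$ be any $2$-form on $\Sigma$. We have $\big(\Imm(e\wedge\ov\psi)\big)^2=-2\,e_1\wedge e_2\wedge m$ and $(h')^2-(k-k'/2)^2=2kk'$. Squaring \eqref{master} thus gives
\begin{equation}\label{vol}
\frac12\big(\omega[w]+\beta\big)^2=\frac{dr}r\wedge\theta\wedge\big(2kk'\,m+h'(\beta-hF)\big).
\end{equation}
A real $(1,1)$ form with positive square is definite, and the restriction of $\omega[w]+\beta$ to a fiber is $h'\,r^{-1}dr\wedge d\vartheta$. So $\omega[w]+\beta$ is positive wherever \eqref{vol} and $h'$ are positive. Note also that $r\,dr\wedge\theta\wedge\gamma$ is a smooth positive volume form on the whole of $N$, for every area form $\gamma$ on $\Sigma$.

\begin{prop}\label{model}
The zero section of $(N,J)$ is exceptional and collapsible. Moreover
\begin{equation}\label{cone}
\omega_0:=\omega[4r]=d\big(r(3\theta+2\psi_2)\big)
\end{equation}
is a compatible symplectic form on $N\setminus\Sigma$, and its square extends to the smooth positive volume form
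\begin{equation}\label{sigma}
\sigma=2r\,dr\wedge\theta\wedge(8m-9F).
\end{equation}
\end{prop}

\begin{proof}
We have $d^c(r^2/2)=r^2\theta+2r^2\psi_2$. Applying \eqref{master} with $h=r^2$ and $k=2r^2$,
\begin{equation}\label{psh}
\big(dd^c(r^2/2)\big)^{1,1}=r^2\,(2e_1\wedge e_2+6m-F).
\end{equation}
This is positive for $r>0$ by \eqref{pos}. So $\Sigma$ is exceptional.

For $w=4r$ we have $k=2r$ and $h=3r$, and the assertions about $\omega_0$ follow from \eqref{vol}.

Finally, for $0<\ve\leq1$ put $S=(r^2+\ve^2)^{1/2}$ and $x=r^2/S^2\in[0,1)$. Fix an area form $\gamma$ on $\Sigma$, and consider the smooth closed $(1,1)$ forms
$$\omega^\ve=\omega[4S]+b\ve\gamma,$$
where $b$ is a constant. In this case
$$k=2xS,\quad k'=2x(2-x)S,\quad h=(2+x)S,\quad h'=x(4-x)S.$$
Since $\ve/S=\sqrt{1-x}$, formula \eqref{vol} becomes $\frac12(\omega^\ve)^2=r\,dr\wedge\theta\wedge G_x$, with
$$G_x=8x(2-x)\,m-(4-x)(2+x)F+b(4-x)\sqrt{1-x}\,\gamma.$$
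The sum of the first two terms equals $8m-9F$ at $x=1$, so it is positive for $x$ near $1$. We can therefore fix $b$ so large that $G_x>0$ for all $x\in[0,1]$. Then $\omega^\ve$ is compatible with $J$, and $(\omega^\ve)^2\geq c\,\sigma$ with $c>0$ independent of $\ve$. On $\{r\leq1\}$ we have $|\omega^\ve|\leq C/S\leq C/r$ by \eqref{master}, so the $L^1$ norms are bounded. Lastly,
$$\int_\Sigma\omega^\ve=\ve\int_\Sigma(b\gamma-2F)\to0$$
as $\ve\to0$. Hence $\Sigma$ is collapsible.
\end{proof}

Now suppose that $g\geq2$ and $n=g-1$, so that $\phi$ has no zeros. Then $\phi$ identifies $N^2$ with $K_\Sigma$, and Hermitian metrics on $N$ correspond bijectively to area forms $m$ on $\Sigma$. If the conformal metric with area form $m$ has Gauss curvature $\kappa$, then $F=-\frac12\kappa m$. Choosing the hyperbolic metric, we get
\begin{equation}\label{hyp}
F=\frac12\,m,
\end{equation}
and \eqref{pos} holds. In this case $\omega_0$ can be resolved without changing its volume form.

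\begin{prop}\label{resolve}
Assume \eqref{hyp}. For each $\rho>0$ there is a smooth function $w_\rho$ of $r^2\in[0,\infty)$ such that $\omega[w_\rho]$ is a compatible symplectic form on $N$ with $\omega[w_\rho]^2=\sigma$. At the points of $\Sigma$,
\begin{equation}\label{atzero}
\omega[w_\rho]=\rho F+\frac7\rho\cdot\frac i2\,d\zeta\wedge d\ov\zeta.
\end{equation}
As $\rho\to0$ we have $w_\rho\to4r$ in $C^\infty_{\rm loc}(0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{vol}, \eqref{sigma} and \eqref{hyp}, the equation $\omega[w]^2=\sigma$ says that $(4k^2-h^2)'=14r^2$. It therefore suffices to arrange that
$$4k^2-h^2=7r^2-\rho^2.$$
We substitute $h=(w+k)/2$, solve the quadratic for $k$, and recall that $w'=2k$. This leads to
\begin{equation}\label{ode}
w'=\frac2{15}\big(w+\sqrt\Delta\big),\qquad\Delta=16w^2+420r^2-60\rho^2.
\end{equation}
If $w_1$ solves \eqref{ode} for $\rho=1$, then $w_\rho(r)=\rho\,w_1(r/\rho)$ solves it in general. So we take $\rho=1$.

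In the variable $y=r^2$ the equation has the form $y\,dw/dy=K(w,y)$. Here $K$ is analytic near $(-2,0)$, with $K(-2,0)=0$ and $\partial_wK(-2,0)=-1$. By the theorem of Briot and Bouquet \cite[Section 11.1]{Hl}, such an equation has an analytic solution through the given point whenever the value of $\partial_wK$ there is not a positive integer. Since $\partial_yK(-2,0)=7$, this solution is
$$w_1=-2+\tfrac72r^2+O(r^4).$$
Then $k=\frac72r^2+O(r^4)$ and $h=-1+\frac72r^2+O(r^4)$, which gives \eqref{atzero} after scaling.

Along the solution,
$$\Delta'=\frac{64}{15}\big(w^2+w\sqrt\Delta\big)+840r^2\geq-\frac{16}{15}\Delta,$$
so $\Delta$ stays bounded away from zero on bounded intervals of $r$. The right side of \eqref{ode} grows at most linearly in $w$. Hence $w_1$ exists for all $r$. The form $\omega[w_1]$ has positive square everywhere and is positive along $\Sigma$, so it is positive everywhere.

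It remains to find the behavior at infinity. The function $W=w_1/r$ satisfies
$$W'=\Phi(W,r),\qquad\Phi(W,r)=\frac1{15}\Big(2\sqrt{16W^2+420-60r^{-2}}-13W\Big).$$
For $r\geq1$ we have $\partial_W\Phi\leq-1/3$ and $\Phi(4,r)=O(r^{-2})$. It follows that $W\to4$ as $r\to\infty$. Thus $w_\rho\to4r$ locally uniformly on $(0,\infty)$, and \eqref{ode} upgrades this to smooth convergence.
\end{proof}

\section{Proofs of Theorems \ref{criterion}, \ref{singular} and \ref{blowup}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $n=\Sigma^2$, and assume (a). Choose a complex structure on $\Sigma$ inducing the symplectic orientation, and let $(N,J)$ be the model of section \ref{sec:model}. The $\Omega$-orthogonal complement of $T\Sigma$ is isomorphic to $N$ as an oriented plane bundle, and we use it to identify a neighborhood of $\Sigma$ with a neighborhood of the zero section. Along $\Sigma$ the structure $J$ preserves both summands and induces their symplectic orientations. So $\Omega$ tames $J$ along $\Sigma$, and hence nearby. The space of tame complex structures on a symplectic vector space is contractible, so the restriction of $J$ to a smaller neighborhood extends to a tame structure on $M$. Proposition \ref{model} now gives (b) and (c).

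Theorem \ref{main} shows that (b) implies (a).

Finally, assume (c), let $u$ be as in Definition \ref{def}, and suppose that $n\geq g$. We use the notation of section \ref{sec:bg}. As $t\to0$ the functions $t^{-2}u\circ\delta_t$ converge smoothly to a $J_0$-plurisubharmonic function $u_0$ on $N$, which is a positive definite quadratic form on each fiber. Let $s$ be any nonzero element of $\ker D$. The function $u_0\circ s$ is subharmonic on $\Sigma$, so it is a positive constant, and $s$ has no zeros. Evaluation at a point is therefore injective on $\ker D$, which gives $\dim\ker D\leq2$. Since the index of $D$ is at least $2$, the operator $D$ is surjective.

By Lemma \ref{family}, for small $t$ the graph of $ts_{v,t}$ is then a closed $J$-invariant surface of class $C^2$, which lies in the domain of $u$ and is not contained in $\Sigma$. The restriction of $u$ to this surface attains its maximum at a point outside $\Sigma$, where it is strictly subharmonic. This contradiction proves (a).
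\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Let $(N,J)$ be the model with the given $g$ and $n$. Put $Y=\{r=1\}$ and $\lambda=3\theta+2\psi_2$. By \eqref{cone}, $\lambda$ is a contact form on $Y$, and $(N\setminus\Sigma,\omega_0)$ is its symplectization $\big((0,\infty)\times Y,d(r\lambda)\big)$.

Every closed cooriented contact three-manifold has a concave filling \cite{EH, Ga}. This means that there is a compact symplectic manifold $(W,\omega_W)$ with boundary $Y$ such that near the boundary $\omega_W=d\lambda_W$, the Liouville field of $\lambda_W$ points into $W$, and $\lambda_W|_Y=f\lambda$ for a positive function $f$. Multiplying $\omega_W$ by a constant, we may assume that $f>2$. The Liouville flow identifies a collar of $\partial W$ with $\{f\leq r<(1+\ve)f\}$ in the symplectization. So
\begin{equation}\label{glue}
M=\{r\leq f\}\cup_YW
\end{equation}
is a closed manifold, and $\omega_0$ extends by $\omega_W$ to a symplectic form on $M\setminus\Sigma$. Extend $J$ from $\{r\leq2\}$ to $M$ so that it is compatible with $\omega_0$. By Proposition \ref{model}, $\sigma=\omega_0^2$ is a smooth positive volume form on $M$.

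Formula \eqref{master} shows that $|\omega_0|$ is comparable to $1/r$ near $\Sigma$. The dilation $\delta_t$ multiplies the metric $\omega_0(\cdot,J\cdot)$ by $t$. Hence the shell $\{t/2\leq r\leq t\}$ has diameter $O(\sqrt t)$. Summing over dyadic shells, the same is true of $\{0<r\leq t\}$, so the completion adds exactly one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
We first show that the manifold \eqref{glue} can be taken to be $X$. Let $N$ be the holomorphic normal bundle of $\Sigma$ in $X$, and fix a tubular neighborhood as in section \ref{sec:bg}. In holomorphic coordinates $(z,\zeta)$ with $\Sigma=\{\zeta=0\}$ we can write
$$\alpha=\big(2\phi_0(z)\zeta+O(\zeta^2)\big)\,d\zeta\wedge dz,\qquad\phi_0\neq0.$$
The leading coefficient defines a nowhere vanishing section $\phi\in H^0(\Sigma,K_\Sigma\otimes N^{-2})$. Give $N$ the metric for which \eqref{hyp} holds, and use this pair $(N,\phi)$ in section \ref{sec:model}.

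As $t\to0$, the forms $t^{-2}\delta_t^*\Imm\,\alpha$ converge smoothly on compact sets to $\Imm\,d(\zeta^2\phi)=d(r^2\psi_2)$. The pullback of $\alpha$ to $\Sigma$ is zero, so the radial homotopy formula gives a primitive $\lambda_X$ of $\Imm\,\alpha$ near $\Sigma$. This formula commutes with dilations, and hence
$$t^{-2}\delta_t^*\lambda_X\to r^2\psi_2.$$
For $0\leq p\leq3$ the forms $\lambda_p=p\theta+2\psi_2$ on $Y$ satisfy
$$\lambda_p\wedge d\lambda_p=\theta\wedge(8m-p^2F)>0,$$
so they are all contact forms. In particular $d(r^2\psi_2)$ is symplectic for $r>0$, and the Liouville field of $r^2\psi_2$ is $\frac12r\partial_r$.

Fix a small $t$ and put $W=X\setminus\{r<t\}$. The form $\Imm\,\alpha$ is symplectic on $W$. By the above, the Liouville field of $\lambda_X$ points into $W$, and the rescaled contact form on $\partial W\cong Y$ is $C^1$ close to $\psi_2$. It is therefore joined to $\lambda_3=\lambda$ by a path of contact forms. By Gray's stability theorem, after composing the identification $\partial W\cong Y$ with a diffeomorphism isotopic to the identity, $(W,\Imm\,\alpha)$ is a concave filling of $(Y,\ker\lambda)$.

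We use this filling in \eqref{glue}. The resulting manifold is diffeomorphic to $X$, by a map which is the identity on $W$ and on $\Sigma$. We thus obtain $J$, $\sigma$ and $\omega_0$ on $X$, with $\omega_0=c_0\,\Imm\,\alpha$ on $W$ for some constant $c_0>0$.

Next, let $\chi(r)$ be a cutoff function equal to $1$ for $r\leq1/2$ and to $0$ for $r\geq1$. With $w_\rho$ as in Proposition \ref{resolve}, define
$$\omega_\rho=\omega\big[\chi w_\rho+4(1-\chi)r\big]\quad\text{on }\{r\leq2\},\qquad\omega_\rho=\omega_0\quad\text{elsewhere}.$$
By \eqref{ansatz}, this is a smooth closed $(1,1)$ form on $X$. Outside the shell $\{1/2\leq r\leq1\}$ it is positive and has square $\sigma$. On this shell it converges smoothly to $\omega_0$. So $\omega_\rho$ is compatible with $J$ for small $\rho$, and (i) holds. Statement (iii) follows from Proposition \ref{resolve} and \eqref{atzero}.

The form $\omega_\rho-c_0\,\Imm\,\alpha$ is supported in a tubular neighborhood of $\Sigma$, so its class is a multiple of the Poincar\'e dual of $\Sigma$. By \eqref{atzero}, its integral over $\Sigma$ is $2\pi\rho\,\Sigma^2$. Since $\Sigma^2\neq0$, we conclude that
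$$[\omega_\rho]=c_0[\Imm\,\alpha]+2\pi\rho\,\mathrm{PD}[\Sigma].$$
Dividing $\omega_\rho$ by $c_0$ and $\sigma$ by $c_0^2$ gives (ii).

Finally, the graph of an element of $\ker D$ is a closed $J$-invariant surface in the model $(N,J)$. By \eqref{psh} and the maximum principle, it is the zero section. The index of $D$ is zero, so $D$ is invertible.
\end{proof}

\end{document}
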